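\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\def\whp{w.h.p.}
\def\dist{{\rm dist}}
\def\E{{\bf E}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}

\begin{document}

\title{Strong Rainbow Connection of Random Regular Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The strong rainbow connection $src(G)$ of a connected graph $G$ is the least number of colors in an edge coloring under which every two vertices have a shortest path with no repeated color.

We determine the strong rainbow connection of the random $r$-regular graph $G(n,r)$ asymptotically, for every constant $r\ge3$. When paths of any length are allowed, $O(\log n)$ colors are known to suffice. We prove that with probability tending to one, shortest paths require $(\varphi_r(n)+o(1))\,n/\log n$ colors. Here $\varphi_r$ is an explicit, positive and non-constant periodic function of $\log n$.
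\end{abstract}

\section{Introduction}

A path in an edge colored graph is {\em rainbow} if no color occurs on it twice. Chartrand, Johns, McKeon and Zhang \cite{CJMZ} used this notion to define two parameters of a connected graph $G$. The {\em rainbow connection} $rc(G)$ is the least number of colors with which every pair of vertices can be given a rainbow path. The {\em strong rainbow connection} $src(G)$ is the least number with which every pair can be given a rainbow {\em geodesic}, that is, a rainbow shortest path. Thus
\[
diam(G)\le rc(G)\le src(G)\le |E(G)|.
\]

For the binomial random graph, Caro, Lev, Roditty, Tuza and Yuster \cite{CLRTY} located the threshold for $rc(G)\le2$, and Heckel and Riordan \cite{HR} found the hitting time. These results also apply to $src$, because $rc(G)=2$ if and only if $src(G)=2$.

For the random $r$-regular graph $G(n,r)$ with $r$ constant, Frieze and Tsourakakis \cite{FT} gave a polylogarithmic bound on $rc$. Dudek, Frieze and Tsourakakis \cite{DFT} proved that \whp\footnote{We write \whp\ for ``with probability tending to one as $n\to\infty$ with $rn$ even''.} $rc(G(n,r))=O(\log n)$ when $r\ge4$. They left open the case $r=3$ and the value of the hidden constant. Kam\v{c}ev, Krivelevich and Sudakov \cite{KKS} obtained the bound $O(\log n/\log r)$ for $r\ge5$, and Molloy \cite{M} settled the case $r=3$. None of these colorings is designed to make geodesics rainbow, and we know of no earlier result giving even the order of $src(G(n,r))$.

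In this paper we find both the order and the leading coefficient of $src(G(n,r))$. Throughout,
\[
d=r-1,\qquad L=\log_dn,\qquad \kappa=r^2-1+\frac1d,\qquad
\theta_\ell=\frac{d^{\ell+2}}{r(r-2)n}\quad(\ell\in\mathbb Z),
\]
and
\begin{equation}\label{eq:p}
p=4\sum_{\ell\in\mathbb Z}\left(e^{-\kappa\theta_\ell}-e^{-r^2\theta_\ell}\right),
\qquad \lambda=\log\frac1{1-p}.
\end{equation}

\begin{theorem}\label{main}
Let $r\ge3$ be a constant. Then \whp
\[
src(G(n,r))=(1+o(1))\,\frac{r\lambda}{4}\cdot\frac{n}{\log n}.
\]
\end{theorem}

The number $p$ is a positive continuous function of $L$ with period one. Up to a nonzero factor, its first Fourier coefficient is $\Gamma(i\tau)(\kappa^{-i\tau}-r^{-2i\tau})$, where $\tau=2\pi/\log d$. This does not vanish, since $1<r^2/\kappa<d$. So $src(G(n,r))$ has order $n/\log n$, but its ratio to $n/\log n$ has no limit. For cubic graphs the ratio stays close to $0.30$. The corresponding constant for $rc$ is not determined here.

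We reduce the theorem to coloring an auxiliary graph on $E(G)$. This graph was used by Smith, Mildebrath and Hicks \cite{SMH} to bound $src$ from below. In our setting it has density about $p$, and the theorem says that it needs as many colors as a binomial random graph of that density. Its $\Theta(n^2)$ adjacencies, however, are determined by only $rn/2$ random edges, and not in a monotone way. Green \cite{G} faced a similar shortage of randomness in coloring random Cayley graphs. Our upper bound adapts the method of Bollob\'as \cite{B} for the chromatic number. The Poisson description of short paths behind \eqref{eq:p} is standard; see Benjamini, Hoppen, Ofek, Pra{\l}at and Wormald \cite{BHOPW} for the geodesics between two random vertices. Most of our work goes into the lower bound.

\section{Proof of Theorem~\ref{main}}

\subsection{Outline of strategy}

Distances to an edge are measured to its nearer end. A walk is {\em reduced} if it never immediately reverses an edge.

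Let $e=x_0x_1$ and $f=y_0y_1$ be distinct edges. A {\em route of type $(i,j)$} is a path from $x_i$ to $y_j$ in $G-e-f$. Let $D_{ij}$ be the least length of such a route. We say that $e,f$ are {\em bound} if for some $i,j\in\{0,1\}$,
\begin{equation}\label{eq:bound}
D_{1-i,j}>D_{ij}+1,\qquad D_{i,1-j}>D_{ij}+1,\qquad D_{1-i,1-j}>D_{ij}+2.
\end{equation}
A set of edges is {\em free} if it contains no bound pair. We will often use the following consequence of the definition.
\begin{quote}
$(*)$ If two edges of a free set have a route of length $\ell$, then they have a route of another type and of length at most $\ell+2$.
\end{quote}

\begin{lemma}\label{lem:bound}
Two edges of a connected graph are bound if and only if there are vertices $x,y$ such that every geodesic from $x$ to $y$ contains both.
\end{lemma}

\begin{proof}
A path from $x_{1-i}$ to $y_{1-j}$ can use $e$ only as its first edge and $f$ only as its last. So \eqref{eq:bound} says exactly that all geodesics between these two vertices use $e$ and $f$. Now suppose that $e,f$ are not bound and lie on a geodesic from $x$ to $y$. The part that begins with one and ends with the other can be replaced by an equally short path that misses $e$ or $f$.
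\end{proof}

Hence every color class of a strong rainbow coloring is free. In Section~\ref{sec:lower} we show that, once $o(n)$ edges are ignored, free sets have size at most $(2+o(1))\lambda^{-1}\log n$. The difficulty is that many routes may pass through a common vertex, a {\em hub}, and this can make individual pairs less likely to be bound. We prove that boundedly many hubs account for almost all of the dependence, and that almost no edge is attached to them twice. An edge attached to a given hub can be chosen in only $O(\sqrt n)$ ways. Lemma~\ref{lem:hub} shows that this loss cancels any gain.

In Section~\ref{sec:upper} we construct the coloring. We split the edges at random into groups and cover almost all of each group by free sets of nearly maximum size. The groups also take care of vertices joined by several geodesics.

We will only examine routes of length at most $2R$, where $R$ is an integer with
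\[
L/2\le R\le L/2+\log_d\log n+1.
\]
Four values $D_{ij}$ are {\em $R$-bound} if \eqref{eq:bound} holds with $D_{ij}\le2R-2$. This property is unaffected when values above $2R$ are replaced by $\infty$.

\subsection{Tree lemmata}

In this section only, let the $D_{ij}$ be independent integer random variables with $\Pr(D_{ij}>\ell)=e^{-\theta_\ell}$. Put
\[
c_\ell=e^{-\kappa\theta_\ell},\qquad
b_\ell=c_\ell\left(1-e^{-(\theta_\ell-\theta_{\ell-1})}\right),\qquad
B_\ell=\sum_{j\ge\ell}b_j.
\]
Then $c_\ell$ is the probability that $D_{00}\ge\ell$, $\min\{D_{01},D_{10}\}>\ell+1$ and $D_{11}>\ell+2$. The same event with $D_{00}=\ell$ has probability $b_\ell$. The four cases of \eqref{eq:bound} are disjoint, so \eqref{eq:bound} holds with probability $4\sum_\ell b_\ell=p$.

A hub supplies an extra route. Let $p(\ell)$ be the probability of \eqref{eq:bound} when $D_{00}$ is replaced by $\min\{D_{00},\ell\}$. Thus
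\begin{equation}\label{eq:pl}
p(\ell)=c_\ell+b_{\ell-1}+3b_{\ell-2}+4\sum_{j\le\ell-3}b_j.
\end{equation}
Let $\lambda(\ell)=\min\{2,-\log(1-p(\ell))\}$.

We use the following elementary fact about rooted trees, whose edges we regard as unit intervals.
\begin{quote}
(T) If $v$ is no deeper than $u$ and $\dist(u,v)\le2\varrho$, then $v$ is within $\varrho$ of the point at distance $\varrho$ above $u$ (or of the root, if there is no such point).
\end{quote}

\begin{lemma}\label{lem:hub}
For distinct vertices $v_1,\dots,v_k$ of the infinite $r$-regular tree,
\[
\sum_{i<j}\lambda(\dist(v_i,v_j))\ge \lambda k^2/4-O(k).
\]
\end{lemma}

\begin{proof}
From the definitions,
\[
B_\ell\le c_\ell,\qquad b_\ell\le(\theta_\ell-\theta_{\ell-1})c_\ell,\qquad b_{\ell+1}\le d\,c_\ell^{\,d-1}b_\ell.
\]
The first inequality gives $p(\ell)\ge p/4$. The second gives $B_{\ell+1}\le c_\ell/\kappa$, by comparison with an integral. By convexity it also bounds $b_\ell$ by the integral of $e^{-2d\kappa x/(d+1)}$ over $[\theta_{\ell-1},\theta_\ell]$. Hence
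\[
p\le\frac{2(d+1)}{d\kappa}\le\frac2{d^2}.
\]
In particular $p<0.353$ for $d=2$, $p<0.174$ for $d=3$, and $p<0.104$ for $d\ge4$.

Write $w=e^{-u}=c_{\ell-2}$, so that $c_\ell=w^{d^2}$. Then
\begin{equation}\label{eq:three}
b_{\ell-1}\le dw^{d-1}b_{\ell-2},\qquad
b_{\ell-1}\le\frac{(d-1)uw^d}{\kappa},\qquad
B_\ell\le\frac{d(d-1)u+1}{\kappa}\,c_\ell.
\end{equation}
Also $B_\ell\le dw^{d(d-1)}b_{\ell-1}/(1-dc_\ell^{\,d-1})$ whenever the denominator is positive, and $\sum_{j\le\ell-3}b_j\ge b_{\ell-2}/(d-1)$. By \eqref{eq:pl}, for $1\le g\le3$ we have $p(\ell)\ge gp/4$ provided that
\begin{equation}\label{eq:suff}
gB_\ell+(g-1)b_{\ell-1}\le c_\ell+\left(3-g+\frac{4-g}{d-1}\right)b_{\ell-2}.
\end{equation}

{\em Case $d=2$.} Take $g=2.22$, so that the bracket equals $2.56$. If $w\ge0.3$, then \eqref{eq:three} gives $gB_\ell\le c_\ell$ and $1.22b_{\ell-1}\le2.44b_{\ell-2}$. If $w<0.3$, then $B_\ell\le0.2b_{\ell-1}$ and $b_{\ell-1}\le0.6b_{\ell-2}$. Either way \eqref{eq:suff} holds.

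{\em Case $d=3$.} Take $g=2.1$, so that the bracket equals $1.85$. If $w^2\le0.4$, then $B_\ell\le0.2b_{\ell-1}$ and $b_{\ell-1}\le1.2b_{\ell-2}$, which gives \eqref{eq:suff}. If $w^2>0.4$, then \eqref{eq:three} gives $b_{\ell-2}\ge b_{\ell-1}/3$, $b_{\ell-1}\le0.94c_\ell$ and $B_\ell\le0.25c_\ell$. Again \eqref{eq:suff} holds, since $2.1\cdot0.25+(1.1-1.85/3)\cdot0.94<1$.

In these two cases the bounds on $p$ give $(1-gp/4)^2\le1-p$. So $\lambda(\ell)\ge\lambda/2$ for every $\ell$, and we are done.

{\em Case $d\ge4$.} Take $g=2.6$. If $w\le1/2$, then $B_\ell\le0.001b_{\ell-1}$ and $b_{\ell-1}\le d2^{1-d}b_{\ell-2}$, and \eqref{eq:suff} follows. Let $m$ be the largest integer with $c_{m-2}>1/2$. Using $p(\ell)\ge c_\ell$ for the last two bounds, we have
\[
\lambda(\ell)\ge0.65p\ \ (\ell>m),\qquad
\lambda(\ell)\ge0.69\ \ (\ell\le m-2),\qquad
\lambda(\ell)\ge1.8\ \ (\ell\le m-3).
\]
Let $\beta k$ be the largest number of the $v_i$ in a ball of radius $m/2$. The center of the ball is a vertex if $m$ is even and the midpoint of an edge if $m$ is odd. Root the tree and list the $v_i$ by decreasing depth. By (T), each is within distance $m$ of at most $\beta k$ later ones. So at least $(1-\beta)^2k^2/2-O(k)$ pairs are at distance more than $m$.

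Apart from at most two vertices, the fullest ball splits into $r$ parts of diameter at most $m-2$ when $m$ is even. It splits into $2d$ parts of diameter at most $m-3$ when $m$ is odd. As $p\le2/d^2$, both $(0.69-p/4)/r$ and $(1.8-p/4)/(2d)$ are at least $p$. Counting the pairs inside these parts, we find that the sum in the lemma is at least
\[
\frac{pk^2}2\left(0.25+0.4(1-\beta)^2+\beta^2\right)-O(k)\ge0.535\,\frac{pk^2}2-O(k).
\]
This suffices, because $\lambda\le1.06p$ for $p<0.104$.
\end{proof}

\subsection{Configuration model}\label{sec:conf}

Give each vertex $r$ {\em points} and choose a uniformly random pairing of the $rn$ points. The resulting multigraph is simple with probability bounded away from zero, and conditioned on this it is $G(n,r)$; see \cite{W}.

We need estimates that remain accurate for events of probability $e^{-O(\log^2n)}$. Fix $0<c<0.1$ and an integer $h$ with $n^c\le d^h\le n^{0.1}$. Suppose that some pairs have been exposed, all within a set $Z$ of at most $n^{1-c}$ vertices. Suppose that there are $O(\log n)$ {\em sources}. Each source owns between $(1-n^{-c})d^h$ and $d^h$ vertices of $Z$, called its {\em twigs}. No twig has two owners, and each twig has exactly $d$ unpaired points. In our applications a source is an end of an edge, and its twigs are at distance $h$ from it.

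The {\em exploration} grows a tree from every twig. Twigs have depth $h$. For $j=h,\dots,R-1$, and for each source in turn, there is a {\em stage}. In it we pair off, in a fixed order, the unpaired points at depth $j$ in the trees of that source. Each step has one of three outcomes.
\begin{enumerate}[(i)]
\item The partner belongs to a vertex of one of the trees. This is a {\em collision}. Its {\em length} is one more than the sum of the two depths.
\item The partner belongs to some other vertex of $Z$. The pair is {\em discarded}.
\item The partner belongs to a new vertex, which joins the tree at depth $j+1$.
\end{enumerate}
A collision is {\em repeated} if both of its ends are in one tree, or if it meets a tree that had an earlier collision. It is {\em isolated} if it joins two trees that have no other collision at any time. The exploration {\em fails} if there are more than $\log^5n$ collisions, or if a stage at depth $j$ has more than $n^{-c/2}d^{j+1}$ discards.

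We name a point of a tree by its {\em address}, which consists of the twig and a sequence of symbols from $[d]$. The {\em ideal run} is the one in which (iii) always occurs. A pair of addresses is {\em eligible} if, in the ideal run, the second is present and unpaired when the first is processed. Let $M^*$ contain each eligible pair independently with probability $1/(rn)$. Then $\Lambda:=\E|M^*|=O(\log^4n)$.

\begin{lemma}\label{lem:explore}
The exploration fails with probability at most $e^{-\log^4n}$. For a set $M$ of at most $\log^5n$ eligible pairs, let $\pi(M)$ be the probability that the exploration does not fail and has collision set $M$. Then $\pi(M)\le2\Pr(M^*=M)$. If all members of $M$ are isolated, then also $\pi(M)\ge\frac12\Pr(M^*=M)$.
\end{lemma}

\begin{proof}
The number of collisions is dominated by a binomial variable with mean $O(\log^4n)$. Each step is a discard with conditional probability at most $2n^{-c}$. So the first assertion follows from the bound
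\begin{equation}\label{eq:tail}
\Pr({\rm Bin}(N,q)\ge x)\le(eNq/x)^x.
\end{equation}

Now run the exploration while forcing the collisions of $M$ and conditioning each other step on having no collision. Then $\pi(M)$ is the expected product of the conditional probabilities of these requirements, where runs that fail or make $M$ impossible contribute zero.

There are always $(1-O(n^{-c}))rn$ unpaired points. So each forced collision contributes a factor $(1+O(n^{-c}))/(rn)$. In a run that does not fail, only an $O(n^{-c/3})$ fraction of the addresses of each source at each depth is lost through collisions and discards. The collision probabilities at the unforced steps are therefore each $n^{-1/2+o(1)}$, and they sum to $\Lambda+o(1)$. So the product is
\[
(1+o(1))(rn)^{-|M|}e^{-\Lambda}=(1+o(1))\Pr(M^*=M).
\]
This proves the upper bound. If all members of $M$ are isolated, then $M$ can become impossible only through a discard on the way to one of its addresses. This event and failure both have probability $o(1)$ in the forced run, which proves the lower bound.
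\end{proof}

We record two properties of $M^*$. First, two given sources have $(1-O(n^{-c}))d^{\ell+1}$ eligible pairs of each length $\ell$ with $2h<\ell\le2R$. Let $\widehat D$ be the least length of a member of $M^*$ between them, or $\infty$ if there is none. These variables are independent for different pairs of sources, and
\begin{equation}\label{eq:Dhat}
\Pr(\widehat D>\ell)=e^{-\theta_\ell}+O(n^{-c/2})\qquad(\ell\le2R).
\end{equation}

Second, suppose that $M'$ has no isolated member and has $s\ge1$ repeated members. View $M'$ as a multigraph on the trees. Its non-repeated members form a matching, and each component contains a repeated member. Hence $M'$ meets at most $4s$ trees and has at most $2s$ non-repeated members. The expected number of members of $M^*$ that meet a given tree is $O(n^{-c}\log^4n)$. Summing over all such $M'$ with $|M'|\le\log^5n$ gives
\begin{equation}\label{eq:rep}
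\sum_{M'}(rn-1)^{-|M'|}\le n^{-cs/2}.
\end{equation}

\subsection{Density of small sets}

Given a subgraph and a set $K$ of vertices, split the subgraph at the vertices of $K$ and at all vertices whose degree in it is not two. We call the resulting paths and cycles {\em segments}. A reduced walk in the subgraph with both ends in $K$ is a concatenation of whole segments.

\begin{lemma}\label{lem:dens}
Let $C$ be a constant. Then \whp\ the following holds for every set $K$ of $k\le CL$ vertices and every $J$ with $1\le J\le L$. The reduced walks of length at most $L-J$ with both ends in $K$ lie in a subgraph with $O(kL/J)$ segments. If $k\le2$, then those of length at most $L+C$ lie in a subgraph with $o(L)$ segments.
\end{lemma}

\begin{proof}
Run breadth first search from $K$ to depth $\lceil(L-J)/2\rceil$. This exposes a forest rooted at $K$ and some number $X$ of extra edges. The walks in question use only extra edges and the forest paths leading to them. These form $O(k+X)$ segments. By \eqref{eq:tail},
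\[
\Pr(X\ge x)\le\left(O(k^2d^{-J})/x\right)^x.
\]
For $x=C_1kL/J$, with $C_1$ a large constant, this is at most $d^{-Jx/2}\le n^{-3k}$. For $k\le2$, $J=-C$ and $x=4\log n/\log\log n$, it is at most $n^{-3}$. Now take a union bound.
\end{proof}

\begin{corollary}\label{cor:walks}
W.h.p.\ the following holds for all vertices $y,y'$. Consider the reduced walks from $y$ to $y'$ that meet no cycle of length at most $L/5$. For $1\le J\le L$, there are $O(L/J)$ of them of length at most $L-J$. There are $o(L)$ of them of length at most $L+C$.
\end{corollary}

\begin{proof}
A walk of this kind with length at most $0.9L$ visits each vertex at most five times, and all such walks lie in $O(1)$ segments. So there are $O(1)$ of them. In general, choose the directed segment that contains the middle edge of the walk. By the case just proved, there are $O(1)$ choices for the parts before and after it.
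\end{proof}

We also use the standard first moment bound: the expected number of cycles of length at most $\ell\le L$ is $O(d^\ell)$.

\subsection{Coloring the edges}\label{sec:upper}

Fix $0<\gamma<0.1$ and put
\[
Q=\lceil n^\gamma\rceil,\qquad N=n^{1-\gamma},\qquad h=\lfloor0.9\gamma L\rfloor,\qquad c=\gamma/30,
\]
\[
R=\lceil L/2+\log_d\log n\rceil,\qquad t=\lfloor2(1-2\gamma)\lambda^{-1}\log n\rfloor.
\]
Assign each edge independently and uniformly to one of $Q$ {\em groups}.

\subsubsection{One group}

Fix a group $U$. Expose its edges and all edges that have an end at distance less than $h$ from $U$. Call this partial pairing $F_0$. The rest of the pairing is uniform. Let $Z$ be the set of vertices within distance $h$ of $U$.

Suppose that the edges exposed on account of $e\in U$ form a tree. The twigs of an end of $e$ are then the leaves on its side that are at distance more than $h$ from $U\setminus\{e\}$. We call such an edge $e$ {\em usable} if each end has at least $(1-n^{-c})d^h$ twigs. A given leaf fails to be a twig with probability $O(d^h/Q)=O(n^{-\gamma/10})$. By Markov's inequality and the cycle count, \whp\ only $n^{1-\Omega(1)}$ edges, over all groups, are not usable.

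A {\em link} between usable edges $e,f\in U$ is a path from a twig of $e$ to a twig of $f$ with no inner vertex in $Z$. Extended through the two trees it becomes a route, and we give it the length and type of that route. We consider only links of length at most $2R$. A set of usable edges is {\em admissible} if, for each of its pairs, the least link lengths of the four types are not $R$-bound.

\begin{lemma}\label{lem:pack}
With probability $1-O(1/n)$, every set $U'$ of at least $N/\log^2n$ usable edges of $U$ contains $N^2n^{-\gamma/40}$ admissible $t$-sets, no two of which share more than one edge.
\end{lemma}

\begin{proof}
Call the pairing {\em balanced} if for all $v$ and $j$, at most $\max\{1,d^j/Q\}\log^2n$ edges of $U$ are within distance $j$ of $v$. By the Chernoff bound, with probability at least $1-n^{-10}$ the pairing is balanced and $|U|\le rN$. So we may fix an $F_0$ for which $|U|\le rN$ and the conditional probability of being unbalanced is at most $n^{-5}$. Fix also $U'$.

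For a $t$-set $A\subseteq U'$, run the exploration whose sources are the ends of the edges of $A$. Call $A$ {\em good} if it is admissible and all collisions are isolated. In that case the links within $A$ correspond to collisions, and each twig is an end of at most one of them. Let $p_R\le p$ be the probability that four independent variables with tail $e^{-\theta_\ell}$ are $R$-bound. Lemma~\ref{lem:explore} and \eqref{eq:Dhat} give
\[
\Pr(A\text{ is good})\ge\tfrac14(1-p_R)^{\binom t2}.
\]
Indeed, conditioning $M^*$ on having no $R$-bound pair acts independently on the pairs of $A$. It raises the probability of any one or two given collisions by at most a constant factor. So under this conditioning, \whp\ $|M^*|\le\log^5n$ and all collisions are isolated.

Now let $|A\cap A'|=i$, and explore from $A\cup A'$. Suppose that both sets are good and that there are $s$ repeated collisions. At most $4s$ trees meet a non-isolated collision. Their twigs are ends of at most $8s$ links within $A$ or within $A'$. For all other pairs within $A$ or $A'$, the links are exactly those given by isolated collisions. We sum over the non-isolated part $M'$ of the collision set and over the exceptional pairs. By Lemma~\ref{lem:explore}, \eqref{eq:Dhat} and \eqref{eq:rep},
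\begin{align*}
\Pr(A,A'\text{ are good})&\le e^{-\log^4n}+3(1-p_R)^{2\binom t2-\binom i2}\sum_{s\ge0}n^{-cs/2}(2t^2)^{8s}\\
&\le4(1-p_R)^{2\binom t2-\binom i2}.
\end{align*}

Let $X$ count the good $t$-sets in $U'$. Let $P$ count the ordered pairs of them, equal or not, that share at least two edges. Then
\[
\frac{\E P}{(\E X)^2}\le64\sum_{i=2}^t\left(\frac{2t^2e^{\lambda(i-1)/2}}{|U'|}\right)^i\le N^{-2}n^{o(1)}.
\]
Here the base is $N^{-1}n^{o(1)}$ for $i\le3/\gamma$, and it is at most $n^{-\gamma+o(1)}$ for every $i$.

Let $Y$ be the largest number of admissible $t$-sets in $U'$ with no two sharing more than one edge. Tur\'an's theorem gives $Y\ge X^2/P$ when $X>0$. So $\E Y\ge N^2n^{-o(1)}$ by the Cauchy--Schwarz inequality. Let $\mathcal S$ be the set of balanced pairings with $Y\ge2N^2n^{-\gamma/40}$. Since $Y\le|U|^2$, the set $\mathcal S$ has conditional probability $n^{-o(1)}$.

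Let $H$ be the least number of pairs outside $F_0$ that must be changed to reach $\mathcal S$. A switching of two pairs changes $H$ by at most two. The martingale inequality for random pairings \cite[Theorem~2.19]{W} gives $\Pr(|H-\E H|\ge x)\le2e^{-\Omega(x^2/n)}$. Hence $\E H=O(\sqrt{n\log n})$, and
\[
\Pr(H>n^{1-\gamma/3})\le e^{-\Omega(n^{1-2\gamma/3})}.
\]
This is small enough for a union bound over the at most $2^{rN}$ choices of $U'$.

Both ends of a pair outside $F_0$ are at distance at least $h$ from $U$. So in a balanced pairing, the number of pairs $e,f\in U$ with a link through a given edge is at most
\[
2\log^4n\sum_{j=h}^Rd^{j-h}\cdot\frac{d^{2R-j}}Q\le n^{1-1.9\gamma+o(1)}.
\]
Two balanced pairings that differ in at most $n^{1-\gamma/3}$ pairs therefore have the same links for all but $N^2n^{-7\gamma/30+o(1)}$ pairs $e,f$. Each exceptional pair destroys at most one set of our family. The lemma follows.
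\end{proof}

\subsubsection{Pairs with several geodesics}

We now pass to $G=G(n,r)$. W.h.p.\ Lemma~\ref{lem:pack} holds for all groups. By Bollob\'as and Fernandez de la Vega \cite{BF}, \whp\ $diam(G)\le L+\log_d\log n+\omega(n)$ for any $\omega(n)\to\infty$. So we may assume that $diam(G)\le2R$.

Consider edges $e,f$ that are not bound and have $\dist(e,f)>(1-\gamma/10)L$. At most $n^{\gamma/5+o(1)}$ pairs of vertices have a geodesic through both. For each such pair, use Lemma~\ref{lem:bound} to choose a geodesic that misses $e$ or $f$. Let $W(e,f)$ be the set of edges of the chosen geodesics, so that $|W(e,f)|\le n^{\gamma/5+o(1)}$. For all $e,f$, also choose a shortest route of each type for which $D_{ij}\le2R$. All these choices depend on $G$ alone.

Two edges $e,f$ of the same group are {\em awkward} if one of the following holds:
\begin{enumerate}[(a)]
\item $\dist(e,f)\le(1-\gamma/10)L$;
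\item $W(e,f)$ is defined and contains two edges of a common group, other than the pair $e,f$;
\item one of their chosen routes comes within distance $h$ of a third edge of their group.
\end{enumerate}
Given $G$, the expected number of awkward pairs in a group is at most $N^2n^{-\gamma/10+o(1)}$. So \whp\ all but an $n^{-\gamma/50}$ fraction of the groups have at most $N^2n^{-\gamma/20}$ awkward pairs. Set aside the other groups, the edges that are not usable, and the edges on cycles of length at most $L/2$. W.h.p.\ this is $n^{1-\Omega(1)}$ edges.

Let $e,f$ be remaining edges of one group that are not awkward. We claim that their chosen routes are extended links. Suppose that a vertex more than $h$ steps along such a route is within distance $h$ of $e$. As the route is shortest, this vertex must be near the other end of $e$, which closes a cycle through $e$. So the vertex is at least $L/2-h-1$ steps along. Then $\dist(e,f)\le L/2+3h$, and (a) holds, a contradiction. The same applies at $f$, and (c) deals with the other edges of the group. This proves the claim. Since $diam(G)\le2R$, bound pairs are $R$-bound. Hence an admissible set of remaining edges with no awkward pair is free.

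As long as a group has $N/\log^2n$ remaining uncolored edges, Lemma~\ref{lem:pack} supplies more $t$-sets among them than there are awkward pairs. One of these sets has no awkward pair, and we give it a new color. At the end, give every uncolored edge a color of its own. The number of colors is at most
\begin{equation}\label{eq:upper}
\frac{rn}{2t}+O\left(\frac n{\log^2n}\right)=\frac{1+o(1)}{1-2\gamma}\cdot\frac{r\lambda n}{4\log n}.
\end{equation}

Take any geodesic from $x$ to $y$. If it has two edges $e,f$ of the same color, then these are neither bound nor awkward. So $W(e,f)$ contains a geodesic from $x$ to $y$ that misses $e$ or $f$. Since (b) fails, the edges of that geodesic lie in distinct groups, and it is rainbow. As $\gamma$ is arbitrary, \eqref{eq:upper} proves the upper bound in Theorem~\ref{main}.

\subsection{The size of a color class}\label{sec:lower}

Call an edge {\em ordinary} if it lies on no cycle of length at most $0.9L$ and is at distance more than $0.7L$ from every cycle of length at most $L/5$. By the cycle count, \whp\ all but $n^{0.9+o(1)}$ edges are ordinary. Color classes are free, so the following lemma completes the proof of Theorem~\ref{main}.

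\begin{lemma}\label{lem:free}
Fix $\delta>0$ and let $t=\lceil(2+\delta)\lambda^{-1}\log n\rceil$. Then \whp\ there is no free set of $t$ ordinary edges.
\end{lemma}

Let $\varepsilon>0$ be small in terms of $\delta$ and $r$. Let $\omega$ be an integer that is large in terms of $\varepsilon$. In this section
\[
R=\lceil L/2\rceil+\omega,\quad h=\lfloor L/100\rfloor,\quad c=1/200,\quad
\ell_0=\lfloor0.49L\rfloor,\quad\sigma=R-\ell_0.
\]
Let $I$ be a free set of $t$ ordinary edges. The claims below hold \whp\ for all such $I$ at once.

All walks that we count stay within $0.7L$ of $I$, so Corollary~\ref{cor:walks} applies to them. A ball of radius $9\sigma$ whose center is within $0.6L$ of $I$ is a tree. Moreover, {\em any two edges of $I$ are at distance at least $0.4L$}. Indeed, by $(*)$, two edges of $I$ at distance $\ell$ give a cycle of length at most $2\ell+4$ through one of them.

\subsubsection{Edges near a common vertex}

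\begin{claim}\label{c:near}
For each fixed $\xi>0$, every vertex is within distance $(1/2-\xi)L$ of only $O(1)$ edges of $I$.
\end{claim}

\begin{proof}
We may assume that $\xi\le0.1$. We prove the bound for radii $\varrho\le(1/2-\xi)L$ by induction, in steps of $\xi L$. For $\varrho\le0.1L$ there is at most one edge.

Suppose that some edges of $I$ are within $\varrho$ of $z$. Join each of them to $z$ by a shortest path, and call the end not on this path its outer end. Each path contains at most one other edge of $I$. So we can keep at least a third of the edges, say $k$ of them, with none lying on the path of another.

By $(*)$, each pair of them can be named $e,f$ so that there is a route of length at most $2\varrho+2$ from the outer end of $e$ to $f$. By Lemma~\ref{lem:dens}, all these routes lie in $O(k)$ segments. Assign the route to the directed segment containing its edge number $\lceil\varrho+\xi L\rceil+2$, or to its last segment if it is shorter than that.

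Fix a segment, directed from $u$ to $u'$, and consider the routes assigned to it. The edge $f$ is within $\varrho-\xi L$ of $u'$, so by induction it has $O(1)$ choices. The edge $e$ lies on a reduced walk from $z$ to $u$ of length at most $2\varrho+\xi L+3\le(1-\xi)L+3$. There are $O(1)$ such walks, and each contains at most three edges of $I$. Hence $\binom k2=O(k)$, and $k=O(1)$.
\end{proof}

By covering a walk with $O(1)$ balls of radius $L/200$, we obtain the following.
\begin{quote}
$(**)$ A walk of length $O(L)$ comes within distance $\ell_0$ of only $O(1)$ edges of $I$.
\end{quote}

A {\em trunk} of $e\in I$ is a reduced walk of length $\ell_0$ that starts at an end of $e$ and does not begin with $e$. Its last vertex is its {\em tip}. The trunk {\em reaches $y$ in $\varrho$ steps} if it extends, by at most $\varrho$ further edges, to a reduced walk ending at $y$.

\begin{claim}\label{c:fork}
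Fix vertices $y,y'$. Consider the edges of $I$ with two different trunks, one reaching $y$ and the other reaching $y'$, such that the two extended walks have total length at most $m$. There are $O(L/J)$ such edges if $m=L-J$ with $J\ge2$. There are $o(L)$ if $m=2R$.
\end{claim}

\begin{proof}
If the two walks start at different ends of the edge $e$, join them by $e$. Otherwise delete their common initial part. Either way we get a reduced walk from $y$ to $y'$, of length at most $m+1$, that comes within $\ell_0$ of $e$. Now apply Corollary~\ref{cor:walks} and $(**)$.
\end{proof}

\subsubsection{Direct and indirect routes}

The neighborhoods of radius $h$ of the edges of $I$ are disjoint trees. Let $Z$ be their vertex set, let their leaves be the twigs, and run the exploration. There are no discards, and every route of length at most $2R$ between edges of $I$ is exposed. Such a route is {\em direct} if it consists of an isolated collision of length more than $0.9L$ and the tree paths leading to it. Otherwise it is {\em indirect}. Different direct routes have no common edge outside the initial neighborhoods.

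A route is {\em short} if its length is at most $2\ell_0$. A route that is not short consists of two trunks and a {\em middle part} joining their tips. A trunk is {\em relevant} if it arises in this way from an indirect route.

\begin{claim}\label{c:trunks}
Only $O(t)$ pairs of $I$ have a short route, and there are $O(t)$ relevant trunks.
\end{claim}

\begin{proof}
By Lemma~\ref{lem:dens}, the short routes lie in $O(t)$ segments. Given the segment that contains the middle edge, Claim~\ref{c:near} leaves $O(1)$ choices for the pair. This proves the first assertion.

In $M^*$, the expected number of collisions of length at most $0.9L$ is at most $n^{-0.1+o(1)}$. Combine this with \eqref{eq:rep} and Lemma~\ref{lem:explore}, and take a union bound over the $(rn)^t$ ways to specify $I$ by points. It follows that \whp, for every $I$, only $O(t)$ collisions are non-isolated or have length at most $0.9L$. Let $S$ consist of these collisions, the paths leading to them, and $I$. With $K$ the set of ends of $I$, it has $O(t)$ segments.

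A route that uses any other collision must follow its two trees back to their twigs. The rest of the route then has length less than $0.13L$. The edges of $I$ are $0.4L$ apart and ordinary, so the route is direct. Thus all indirect routes lie in $S$.

To specify a relevant trunk, choose the directed segment of $S$ that contains its last edge. There are then $O(1)$ choices for its edge of $I$, by Claim~\ref{c:near}. There are $O(1)$ choices for the walk to the start of the segment, by Corollary~\ref{cor:walks}.
\end{proof}

\begin{claim}\label{c:clique}
For all $\alpha,C>0$ there is $\alpha'>0$ such that the following holds for large $k$. Take at most $k$ edges of $I$ and at most $C$ trunks of each. Suppose that we are given $\alpha k^2$ pairs of these trunks, each pair being the trunks of a route whose middle part has length between $1$ and $2\varrho$. Here $\varrho\le\sigma$ is an integer. Then some vertex is reached in $\varrho$ steps by at least $\alpha'k$ of the trunks, including both trunks of one of the given pairs.
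\end{claim}

\begin{proof}
The given pairs form a graph on the trunks. Pass to a subgraph of minimum degree $\Omega(k)$. The part of it within distance two of a fixed trunk has $\Omega(k^2)$ edges. The corresponding middle parts lie in a ball of $G$ of radius $5\sigma$. This ball is a tree, which we root at its center.

Some trunk, with tip $u$, now has $\Omega(k)$ partners whose tips are no deeper than $u$. Its middle parts leave $u$ upwards, so it reaches every ancestor of $u$. By $(**)$, only $O(1)$ of the partners have their tip on the path from $u$ to the root. For the others, the middle part also leaves the partner's tip upwards. By (T), all of these reach in $\varrho$ steps the vertex at distance $\varrho$ above $u$, or the root if there is no such vertex.
\end{proof}

\subsubsection{Hubs}

The next claim is the main step. It extends Claim~\ref{c:near}, in a weaker form, to radii within a constant of $L/2$.

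\begin{claim}\label{c:deep}
For every $\eta>0$ there is a constant $J_0$ such that every vertex is within distance $L/2-J_0$ of fewer than $\eta t$ edges of $I$.
\end{claim}

\begin{proof}
Suppose that $\eta t$ edges are within $L/2-J_0$ of $z$. By Claims~\ref{c:near} and~\ref{c:trunks} and Tur\'an's theorem, they include a set $A$ of size $\Omega(t)$ with the following properties. No edge of $A$ is within $\ell_0$ of $z$, no pair has a short route, and each edge has at most $C$ relevant trunks. The constants here do not depend on $J_0$.

For $e\in A$, choose a shortest path to $z$. Its first $\ell_0$ edges form the {\em main} trunk of $e$, with tip $u_e$. The other relevant trunks of $e$ are {\em spare}. Put $\rho=L/2-\ell_0$, so that $\dist(u_e,z)\le\rho-J_0$. We work in the tree formed by the ball of radius $9\sigma$ around $z$.

The main trunks give each pair $e,f\in A$ a route of length at most $2\ell_0+\dist(u_e,u_f)$. By $(*)$ we can fix a {\em second route}, of another type, whose middle part has length at most
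\begin{equation}\label{eq:second}
\dist(u_e,u_f)+2.
\end{equation}
If the second route is indirect, then at least one of its trunks is spare.

We will shrink $A$ in rounds, and in each round we declare one more spare trunk of every surviving edge {\em dead}. We maintain the invariant that no second route within $A$ joins a dead trunk to a main trunk. After $C+1$ rounds this is a contradiction.

Let $\Phi(A)$ be the maximum of $|A'|\sqrt J$ over all $1\le J\le\rho$ and all $A'\subseteq A$ whose main tips lie within $\rho-J$ of some vertex. Initially $\Phi(A)=\Omega(t\sqrt{J_0})$, and each round will reduce $\Phi$ by a factor of at most $100r$. So, by taking $J_0$ large, we may assume in every round that $\Phi(A)\ge TL$, where $T$ is as large a constant as we wish.

To perform a round, take $A'$ and $J$ that attain $\Phi(A)$, and let $k=|A'|$. Then $k\ge T\sqrt L$, $J\ge(TL/t)^2$ and $L/J\le k/T$. Start at a vertex within $\rho-J$ of the main tips of $A'$. As long as some branch at the current vertex contains more than $0.9k$ of these tips, step into that branch. If we made $\lfloor J/2\rfloor$ steps, then $0.9k$ tips would be within $\rho-1.4J$ of one vertex. This contradicts maximality, since $0.9\sqrt{1.4}>1$. So we stop at a vertex $v$ such that
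\[
\dist(u_e,v)\le\rho-J/2\qquad\text{for all }e\in A',
\]
and no branch at $v$ contains more than $0.9k$ tips.

Delete from $A'$ the $O(1)$ edges whose main tip is on the path from $z$ to $v$. Each remaining main trunk reaches $v$ in $\dist(u_e,v)$ steps. Delete also every $e$ with a spare trunk that reaches $v$ in $\dist(u_e,v)+2$ steps. By Claim~\ref{c:fork}, this removes $O(L/J)=O(k/T)$ edges. By \eqref{eq:second}, the remaining edges have the following property.
\begin{quote}
$(\dagger)$ If a second route joins a spare trunk to a main trunk, then its middle part avoids $v$.
\end{quote}

At least $k^2/25$ remaining pairs have their main tips in different branches at $v$. Their second routes have length at most $L-J+2$. Each direct route has an edge that lies on no other direct route. So by Lemma~\ref{lem:dens}, only $O(kL/J)=O(k^2/T)$ of these second routes are direct.

Suppose that $k^2/100$ of them join two spare trunks. By Claim~\ref{c:clique}, there is a vertex $y$ such that $\Omega(k)$ edges have a spare trunk reaching $y$ in $\rho-J/2+2$ steps. The implied constant does not depend on $T$. But Claim~\ref{c:fork}, applied to $v$ and $y$, allows only $O(k/T)$ such edges. This is a contradiction for large $T$.

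So at least $k^2/50$ of these second routes join a spare trunk of some $e$ to the main trunk of some $f$. By the invariant, this spare trunk is not dead. By $(\dagger)$, its tip is in the branch of $u_f$, and hence not in the branch of $u_e$. At least $k/50$ edges $e$ have such a trunk, and at least $k/(50r)$ of them have their main tips in one branch. Let these form the new set $A$, and declare one such trunk of each of them dead.

A path from the tip of a newly dead trunk to a main tip of the new set passes through $v$. So $(\dagger)$ preserves the invariant. Finally, the new value of $\Phi$ is at least $k\sqrt J/(50r)$. This completes the round.
\end{proof}

\begin{claim}\label{c:struct}
There are $O(1)$ vertices, called hubs, and a set $I_1\subseteq I$ with the following properties. Each $e\in I_1$ has a reduced walk $W_e$ of length at most $R+O(1)$ that begins with a trunk of $e$ and ends at a hub. Give index $0$ to the end of $e$ at which $W_e$ starts. If $W_e$ and $W_f$ end at the same hub, lift them to the universal cover so that they have a common last vertex, and let $\ell_{ef}$ be the distance between their first vertices. For all other pairs of $I$ let $\ell_{ef}=\infty$. Then all but $4\varepsilon t^2$ pairs $e,f\in I$ satisfy:
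\begin{enumerate}[(a)]
\item $D_{00}\le\ell_{ef}$, and
\item every indirect route between $e$ and $f$ has type $(0,0)$ and length $\ell_{ef}$.
\end{enumerate}
\end{claim}

\begin{proof}
By Claim~\ref{c:trunks}, after dropping $\varepsilon t$ edges we may assume that each edge has $O(1)$ relevant trunks. Call a vertex {\em heavy} if at least $\eta t$ of these trunks reach it in $\sigma$ steps. We choose the constant $\eta$ by Claim~\ref{c:clique}. Then for all but $\varepsilon t^2+O(t)$ of the remaining pairs, there is no short route, and the two trunks of every indirect route reach a common heavy vertex in $\sigma$ steps.

Suppose that a trunk reaches both $y$ and $y'$ in $\sigma$ steps, and that $\dist(y,y')=D$. Then its edge is within $R-\lfloor D/2\rfloor$ of a fixed middle vertex of the path from $y$ to $y'$. By Claim~\ref{c:deep}, the number of such trunks is an arbitrarily small multiple of $t$ once $D$ exceeds a suitable constant. There are $O(t)$ trunks, and each heavy vertex is reached by $\eta t$ of them. By inclusion--exclusion, a set of heavy vertices that are pairwise further apart than a suitable constant has bounded size. As degrees are bounded, there are $O(1)$ heavy vertices.

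By the same argument, there is a constant $D$ such that at most $\varepsilon t$ edges have a trunk that reaches, in $\sigma$ steps, two heavy vertices more than $D$ apart. Drop these edges. Drop also the edges with two different trunks that reach heavy vertices in $\sigma$ steps. There are $o(t)$ of these, by Claim~\ref{c:fork}.

Join two heavy vertices if they are within distance $D$, and choose one hub from each resulting component. Let $I_1$ consist of the remaining edges with a trunk that reaches a heavy vertex in $\sigma$ steps. For $e\in I_1$ this trunk is unique, and it determines a single hub. Let $W_e$ be the trunk followed by the shortest path from its tip to the hub. This walk is reduced unless the tip is within $O(1)$ of the hub, and we drop the $O(1)$ edges for which that happens.

Consider a pair as in the first paragraph, neither of whose edges was dropped. It has no short route and its edges are ordinary. So if $\ell_{ef}$ is finite, then $W_e$ and $W_f$ avoid $e$ and $f$, and (a) follows. An indirect route must use the trunks of $W_e$ and $W_f$, and these lead to the same hub. Its middle part lies in the tree around that hub. So the route lifts to the path that defines $\ell_{ef}$, which gives (b).
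\end{proof}

\subsubsection{The first moment}

We can now prove Lemma~\ref{lem:free}. A {\em description} of $I$ lists the hubs, the walks $W_e$ for $e\in I_1$, and one point of each edge of $I\setminus I_1$. Each walk, together with its edge $e$, is specified from the hub by a sequence of local choices of points. So there are $O(\sqrt n)$ possibilities for it. With $t_1=|I_1|$, the number of descriptions is at most
\begin{equation}\label{eq:descr}
n^{t-t_1/2+o(t)}.
\end{equation}

Fix a description. Expose its walks, its $t$ edges, and their neighborhoods of radius $h$. This determines the numbers $\ell_{ef}$. We may assume that the neighborhoods are disjoint trees. Let $Z$ consist of all vertices exposed so far, and let the twigs be the leaves of the neighborhoods that lie on no walk. Only $O(tL)$ leaves are excluded, so Section~\ref{sec:conf} applies. Run this new exploration. For a pair $e,f$, let $\widehat D_{ij}$ be the least length of a collision between the corresponding sources, and put
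\[
D'_{00}=\min\{\widehat D_{00},\ell_{ef}\},\qquad D'_{ij}=\widehat D_{ij}\quad\text{for }(i,j)\ne(0,0).
\]

Suppose that the description comes from a free set $I$ through Claim~\ref{c:struct}. Every collision between two edges gives a route, so $D_{ij}\le\widehat D_{ij}$. Conversely, consider a direct route of the earlier exploration. If no walk $W_e$ meets its two trees, then the new exploration finds it as a collision of the same length. During its first $R$ steps, a walk can enter these two trees only through one of their twigs, and it cannot then leave them within those steps. So each walk spoils $O(1)$ direct routes.

By Claim~\ref{c:struct}, for all but $5\varepsilon t^2$ pairs the $D'_{ij}$ therefore agree with the $D_{ij}$, once values above $2R$ are replaced by $\infty$. As $I$ is free, the following event occurs:
\[
\mathcal E:\quad\text{at most $5\varepsilon t^2$ pairs have $R$-bound values $D'_{ij}$.}
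\]

We bound $\Pr(\mathcal E)$ for a fixed description using Lemma~\ref{lem:explore}. In $M^*$ the pairs behave independently. Put $\lambda_{ef}=\lambda(\ell_{ef})$ if $\ell_{ef}$ is finite, and $\lambda_{ef}=\lambda$ otherwise. Passing from \eqref{eq:bound} to the property of being $R$-bound changes a probability by at most $4e^{-\theta_{2R-2}}$. So by \eqref{eq:Dhat} and the choice of $\omega$, the pair $e,f$ fails to be $R$-bound with probability at most $e^{-\lambda_{ef}+\varepsilon}$.

Suppose that the hubs have $k_1,k_2,\dots$ edges attached, so that $\sum k_i=t_1$. By Lemma~\ref{lem:hub},
\[
\sum_{\{e,f\}}\lambda_{ef}\ge\frac{\lambda t^2}2-\frac\lambda4\sum_ik_i^2-O(t)
\ge\frac{\lambda t}2\left(t-\frac{t_1}2\right)-O(t).
\]
We sum over the choices of the exceptional pairs and use $\lambda_{ef}\le2$ and $\lambda t/2\ge(1+\delta/2)\log n$. This gives
\[
\Pr(\mathcal E)\le n^{-(1+\delta/2)(t-t_1/2)}\,e^{O(\varepsilon\log(1/\varepsilon))t^2}+e^{-\log^4n},
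\]
where the implied constant is absolute. Multiply by \eqref{eq:descr}, sum over $t_1$, and note that $t-t_1/2\ge t/2$. The probability that $\mathcal E$ occurs for some description is at most
\[
n^{-\delta t/4+o(t)}\,e^{O(\varepsilon\log(1/\varepsilon))t^2}+o(1).
\]
Since $t=\Theta(\log n)$, this is $o(1)$ when $\varepsilon$ is small enough. This proves Lemma~\ref{lem:free} and Theorem~\ref{main}. \qed

\section{Conclusion}

For every constant $r\ge3$ we have found the asymptotic value of $src(G(n,r))$. Requiring the rainbow paths to be shortest raises the number of colors from $\Theta(\log n)$ to $\Theta(n/\log n)$, and the leading coefficient oscillates with $\log n$.

The constant for $rc(G(n,r))$, asked for in \cite{DFT}, is not addressed by our method. It would also be interesting to let $r$ grow with $n$, and to follow the transition between the two parameters when paths may exceed the distance by a prescribed amount. Finally, our coloring rests on an existence argument. We do not know whether an asymptotically optimal one can be found in polynomial time.

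\begin{thebibliography}{99}

\bibitem{BHOPW} I.~Benjamini, C.~Hoppen, E.~Ofek, P.~Pra{\l}at and N.~Wormald, Geodesics and almost geodesic cycles in random regular graphs, {\em J. Graph Theory} 66 (2011), 115--136.

\bibitem{B} B.~Bollob\'as, The chromatic number of random graphs, {\em Combinatorica} 8 (1988), 49--55.

\bibitem{BF} B.~Bollob\'as and W.~Fernandez de la Vega, The diameter of random regular graphs, {\em Combinatorica} 2 (1982), 125--134.

\bibitem{CLRTY} Y.~Caro, A.~Lev, Y.~Roditty, Z.~Tuza and R.~Yuster, On rainbow connection, {\em Electron. J. Combin.} 15 (2008), R57.

\bibitem{CJMZ} G.~Chartrand, G.~L.~Johns, K.~A.~McKeon and P.~Zhang, Rainbow connection in graphs, {\em Math. Bohem.} 133 (2008), 85--98.

\bibitem{DFT} A.~Dudek, A.~Frieze and C.~E.~Tsourakakis, Rainbow connection of random regular graphs, {\em SIAM J. Discrete Math.} 29 (2015), 2255--2266; arXiv:1311.2299.

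\bibitem{FT} A.~Frieze and C.~E.~Tsourakakis, Rainbow connection of sparse random graphs, {\em Electron. J. Combin.} 19(4) (2012), P5.

\bibitem{G} B.~Green, On the chromatic number of random Cayley graphs, {\em Combin. Probab. Comput.} 26 (2017), 248--266.

\bibitem{HR} A.~Heckel and O.~Riordan, The hitting time of rainbow connection number two, {\em Electron. J. Combin.} 19(4) (2012), P37.

\bibitem{KKS} N.~Kam\v{c}ev, M.~Krivelevich and B.~Sudakov, Some remarks on rainbow connectivity, {\em J. Graph Theory} 83 (2016), 372--383.

\bibitem{M} M.~Molloy, A note on the rainbow connection of random regular graphs, {\em Electron. J. Combin.} 24(3) (2017), P3.49.

\bibitem{SMH} L.~A.~Smith, D.~T.~Mildebrath and I.~V.~Hicks, An integer program and new lower bounds for computing the strong rainbow connection numbers of graphs, {\em Networks} 79 (2022).

\bibitem{W} N.~C.~Wormald, Models of random regular graphs, in {\em Surveys in Combinatorics, 1999}, Cambridge University Press, 1999, 239--298.

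\end{thebibliography}

\end{document}
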